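# A short proof of almost sure scattering for the defocusing cubic NLS on $\mathbb R^3\times\mathbb T$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved almost sure global existence and scattering for the defocusing cubic NLS on $\mathbb R^3\times\mathbb T$ with randomized data of arbitrary Sobolev regularity. We give a short proof, under a weaker condition on the randomization. Like Luo, we take the deterministic finite-energy theorem of Zhao as known. The rest of the argument takes place in Lebesgue spaces. It needs no atomic spaces, no bilinear estimates and no local theory for rough data.

## 1. Introduction

Consider the energy-critical equation
$$
(i\partial_t+\Delta)u=F(u):=|u|^2u,\qquad (x,y)\in\mathbb R^3\times\mathbb T. \tag{1}
$$
Solutions are understood in the Duhamel sense:
$$
u=e^{i(t-t_0)\Delta}u(t_0)+\mathcal I_{t_0}F(u),\qquad \mathcal I_{t_0}G(t):=-i\int_{t_0}^te^{i(t-\tau)\Delta}G(\tau)\,d\tau .
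$$

### The randomization and the theorem

Fix $K\in\mathbb N$, and let $N$ range over $1,2,4,\dots$. For each $k\in\mathbb Z$, Luo [L1] tiles $\mathbb R^3_\xi$ by cubes whose side is comparable to $N^{-K}$ in the region $1+|\xi|+|k|\sim N$. He then takes a partition of unity $(\psi_{jk})_j$ subordinate to the doubled cubes. We use only two features of this construction.

* **(R1)** $\psi_{jk}\ge0$, and $\sum_j\psi_{jk}=1$ for each $k$.
* **(R2)** The pairs $(j,k)$ are partitioned into finite sets $\Lambda_N$. For $(j,k)\in\Lambda_N$, the function $\psi_{jk}$ is supported in a cube of side $\lesssim N^{-K}$ on which $1+|\xi|+|k|\sim N$.

Let $\Box_{jk}$ be the Fourier multiplier on $\mathbb R^3$ with symbol $\psi_{jk}$, and let $g_{jk}$ be i.i.d. centered complex Gaussians. For $f=\sum_kf_k(x)e^{iky}\in H^s$ put
$$
f^\omega=\sum_Nf_N^\omega,\qquad f_N^\omega=\sum_{(j,k)\in\Lambda_N}g_{jk}(\omega)\,\Box_{jk}f_k(x)\,e^{iky}.
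$$
By (R1), the partial sums form a martingale bounded in $L^2(\Omega;H^s)$. They therefore converge almost surely in $H^s$.

**Theorem 1.** *Let $s\in\mathbb R$, $f\in H^s(\mathbb R^3\times\mathbb T)$ and*
$$
K>\max\{6-4s,\ 2\}. \tag{2}
$$
*For almost every $\omega$, equation (1) has a global solution $u$ with $u(0)=f^\omega$ and*
$$
u-e^{it\Delta}f^\omega\in C(\mathbb R;H^1).
$$
*Moreover, there are $\phi^\pm\in H^1$ such that*
$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}f^\omega-e^{it\Delta}\phi^\pm\|_{H^1}=0 .
$$
*The solution is unique in the space $S(\mathbb R)$ of Section 2. It is the limit in that space, as $n\to\infty$, of the solutions with data $\sum_{N\le n}f_N^\omega$.*

### Previous work

Luo [L1, Theorem 1.1] proved the existence and scattering statements for
$$
K>\max\{\tfrac{20}3-4s,\ \tfrac23-6s,\ \tfrac83\}.
$$
This condition implies (2), so Theorem 1 contains his theorem. To my knowledge, his is the only previous proof.

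Luo adapts the Euclidean argument of Shen, Soffer and Wu [SSW]. His perturbation theory is set in $U^p$/$V^p$ spaces and rests on three bilinear estimates and a six-case frequency analysis. Tzvetkov and Visciglia [TV] had used mixed Lebesgue spaces on $\mathbb R^d\times\mathbb T$, but only for energy-subcritical powers, because they rely on the embedding $H^{1/2+}_y\subset L^\infty_y$. The treatments of the critical problem in [Z, L1, L2] all use atomic spaces.

### What is new

1. **Critical perturbation theory in Lebesgue spaces.** The fundamental theorem of calculus in $y$ controls $L^\infty_y$ with no loss of derivatives. The only nonlinear estimate we need is then Hölder's inequality, in one norm that contains both finite-energy waves and the random wave. This replaces [L1, §§2.3, 3.2, 4.4].
2. **No Cauchy theory for rough data.** We estimate only global $H^2$ solutions of (1) itself, and then pass to the limit. No fixed-point argument is needed.
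3. **One error term and one bootstrap.** The errors in the mass, energy and Morawetz identities are all bounded by the same integral. The a priori bound reduces to one scalar inequality.
4. **The weaker condition (2).** As $s\to-\infty$, it requires $K$ of size $4|s|$ rather than $6|s|$.

Several ideas are borrowed.

* The high–low splitting goes back to Bourgain [B] and, for random data, to Colliander and Oh [CO].
* Combining it with a modified energy and a Morawetz estimate in which derivatives fall on the free wave is the strategy of [SSW, L1].
* The interaction Morawetz estimate is from [CKSTT]. For its version integrated in $y$, see [TV].
* Comparison with exact solutions on subintervals is from [TVZ, BOP, KMV].
* The probabilistic estimate follows [BT, SSW, L1].

### Results used without proof

Besides the Sobolev, Bernstein and Khintchine inequalities, we use two results. No lemma of [L1] is used.

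**Strichartz estimates** [KT]. If $2\le q\le\infty$ and $\frac2q+\frac3r=\frac32$, then on $\mathbb R^3$ we have $\|e^{it\Delta_x}\phi\|_{L^q_tL^r_x}\lesssim\|\phi\|_{2}$, together with the corresponding inhomogeneous estimates. Apply these to each Fourier mode in $y$, and use Plancherel's theorem and Minkowski's inequality, as in [TV, §2]. On any time interval containing $t_0$, this gives
$$
\|h\|_{L^\infty_tL^2_{x,y}}+\|h\|_{L^{8/3}_tL^4_xL^2_y}\lesssim\|h(t_0)\|_{2}+\|(i\partial_t+\Delta)h\|_{L^{8/5}_tL^{4/3}_xL^2_y}. \tag{3}
$$

**Zhao's theorem** ([Z], in the form also quoted in [L1, §4.5]). *If $\|\phi\|_{H^1}\le R$, then (1) has a solution $u\in C(\mathbb R;H^1)$ with $u(0)=\phi$. It conserves mass and energy, and its Littlewood–Paley pieces satisfy*
$$
\sum_NN^{3/4}\Big(\sum_{n\in\mathbb Z}\|P_Nu\|_{L^{21/4}([n,n+1]\times\mathbb R^3\times\mathbb T)}^{14/3}\Big)^{9/8}\le C(R).
$$

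We need only the consequence
$$
\|u\|_{L^\infty_tH^1}+\|u\|_{L^6_{t,x,y}}\le C(R). \tag{4}
$$
The first bound follows from the conservation laws. For the second, the inclusion $\ell^{14/3}\subset\ell^{21/4}$ and Sobolev embedding bound $u$ in $L^{21/4}_tB^{1/7}_{21/4,21/4}\subset L^{21/4}_tL^{84/13}_{x,y}$. Then use $\|u\|_6^6\le\|u\|_{84/13}^{21/4}\|u\|_4^{3/4}$.

## 2. Perturbation theory

Write $Dh=(h,\nabla_{x,y}h)$ and
$$
\|h\|_A=\|h\|_{L^4_xL^\infty_y},\qquad \|h\|_Y=\|Dh\|_{L^4_xL^2_y}.
$$
For $m\ge1$, the fundamental theorem of calculus on $\mathbb T$ gives
$$
\sup_y|h|^m\lesssim\int_{\mathbb T}|h|^{m-1}|Dh|\,dy\le\big\||h|^{m-1}\big\|_{L^2_y}\|Dh\|_{L^2_y}. \tag{5}
$$
Taking $m=1,3,4$ and applying Hölder's inequality in $x$, we get
$$
\|h\|_A\lesssim\|h\|_Y,\qquad \|h\|_A^3\lesssim\|h\|_4^2\|h\|_Y,\qquad \|h\|_A^4\lesssim\|h\|_6^3\|h\|_{H^1}. \tag{6}
$$

On a time interval $I$, define a Banach space and a norm by
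$$
S(I)=L^4_tA\cap L^8_tA\cap\big(L^{8/3}_tY+L^4_tY\big),\qquad \|G\|_{\mathcal N(I)}=\|DG\|_{L^{8/5}_tL^{4/3}_xL^2_y}.
$$
The summand $L^{8/3}_tY$ will hold finite-energy waves, and $L^4_tY$ will hold the random wave.

The $S(I)$ norm is monotone and subadditive in $I$. It also has the following property.

**(D)** *If $\|h\|_{S(I)}\le L$ and $\eta>0$, then $I$ splits into at most $J(L,\eta)$ intervals on each of which $\|h\|_S\le\eta$. The norm of $h$ on a subinterval depends continuously on the endpoints, including infinite ones.*

To see this, choose a nearly optimal decomposition $h=h_1+h_2$. The function $\|h\|_A^4+\|h\|_A^8+\|h_1\|_Y^{8/3}+\|h_2\|_Y^4$ has time integral at most $C(L)$. The $S$ norm is small on any interval where this integral is small.

**Lemma 2.** *On any interval $I\ni t_0$, with constants independent of $I$,*
$$
\|h\|_S\lesssim\|h\|_{L^4_tW^{1,4}}+\|h\|_{L^8_tW^{1,4}}, \tag{7}
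$$
$$
\|h\|_S\lesssim\|h\|_{L^\infty_tH^1}+\|h\|_{L^{8/3}_tY}, \tag{8}
$$
$$
\|e^{it\Delta}\phi+\mathcal I_{t_0}G\|_{S\cap L^\infty_tH^1}\lesssim\|\phi\|_{H^1}+\|G\|_{\mathcal N}, \tag{9}
$$
$$
\|F(u_1)-F(u_2)\|_{\mathcal N}\lesssim(\|u_1\|_S+\|u_2\|_S)^2\|u_1-u_2\|_S. \tag{10}
$$

*Proof.* Estimate (7) follows from $\|h\|_A\lesssim\|h\|_Y\lesssim\|h\|_{W^{1,4}}$.

By (6) and $H^1\subset L^4$, we have $\|h\|_A^8\lesssim\|h\|_{H^1}^{16/3}\|h\|_Y^{8/3}$. So the right side of (8) controls $L^8_tA$. It also controls $L^{8/3}_tA$, and hence $L^4_tA$. This proves (8). Estimate (9) follows from (8) and from (3) applied to the function and its first derivatives.

The difference $F(u_1)-F(u_2)$ is a sum of three triple products. Up to conjugation, each has one factor $u_1-u_2$ and two factors from $\{u_1,u_2\}$. Apply the Leibniz rule and
$$
\|(Dh_1)h_2h_3\|_{L^{4/3}_xL^2_y}\le\|h_1\|_Y\|h_2\|_A\|h_3\|_A .
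$$
Split $h_1$ into its $L^{8/3}_tY$ and $L^4_tY$ parts. Hölder's inequality in time now gives (10), because
$$
\tfrac58=\tfrac38+\tfrac18+\tfrac18=\tfrac14+\tfrac14+\tfrac18 .\qquad\square
$$

**Lemma 3.** *Suppose $u_i=z_i+\mathcal I_{t_0}F(u_i)$ on $I\ni t_0$ and $\|u_i\|_{S(I)}\le L$, for $i=1,2$. Then*
$$
\|u_1-u_2\|_{S(I)}\le C_L\|z_1-z_2\|_{S(I)} .
$$

*Proof.* The two sides of $t_0$ are treated alike, so let $t_0$ be the left endpoint of $I$. By (D), split $I$ into consecutive intervals $I_1,\dots,I_J$ on which both $u_i$ have norm at most $\eta$. The number $J$ is bounded in terms of $L$ and $\eta$.

Put $x_j=\|u_1-u_2\|_{S(I_j)}$ and $\zeta=\|z_1-z_2\|_{S(I)}$. By (9) and (10),
$$
x_j\le\zeta+C\eta^2(x_1+\dots+x_j).
$$
Choose $\eta$ with $C\eta^2=\frac12$. Induction gives $x_j\le2^j\zeta$, and we sum over $j$. $\square$

**Lemma 4.** *The solution in Zhao's theorem satisfies $\|u\|_{S(\mathbb R)}\le L(R)$. If $\phi\in H^2$, then $u\in L^\infty(\mathbb R;H^2)$.*

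*Proof.* By (4) and the last inequality in (6), $\|u\|_{L^8_tA}\le C(R)$. Let $u_\theta$ be the spatial translate of $u$ by $\theta\in\mathbb R^4\setminus\{0\}$. Let $h$ be either $u$ or $(u_\theta-u)/|\theta|$. Then
$$
\|h(0)\|_2\le R,\qquad |(i\partial_t+\Delta)h|\lesssim(|u|^2+|u_\theta|^2)|h|.
$$
On a compact interval containing $t_0$, (3) gives
$$
\|h\|_{L^\infty_tL^2}+\|h\|_{L^{8/3}_tL^4_xL^2_y}\lesssim\|h(t_0)\|_2+\|u\|_{L^8_tA}^2\|h\|_{L^{8/3}_tL^4_xL^2_y}.
$$
All terms are finite because $H^1\subset L^4$.

Split $\mathbb R$ into $C(R)$ intervals on which $\|u\|_{L^8_tA}$ is small enough to absorb the last term. Iterating over these intervals bounds $h$ in $L^{8/3}_tL^4_xL^2_y$ on $\mathbb R$, uniformly in $\theta$. Letting $\theta\to0$ gives $\|u\|_{L^{8/3}_tY}\le C(R)$. Now apply (8).

If $\phi\in H^2$, then Lemma 3, (9) and (10) give
$$
\|u_\theta-u\|_{L^\infty_tH^1}\lesssim_R\|\phi_\theta-\phi\|_{H^1}\lesssim|\theta|\,\|\phi\|_{H^2}.
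$$
Hence $u\in L^\infty_tH^2$. $\square$

**Lemma 5.** *Let $u$ be a solution given by Zhao's theorem, and let $v=e^{it\Delta}v_0$ with $v_0\in H^1$. If*
$$
\sup_t\|u(t)-v(t)\|_{H^1}\le R\qquad\text{and}\qquad\|v\|_{S(\mathbb R)}\le R',
$$
*then $\|u\|_{S(\mathbb R)}\le C(R,R')$.*

*Proof.* Lemma 4 shows that $u\in S(\mathbb R)$. Let $L=L(R)$ be the constant from that lemma, and put $\eta=1/(2C_{L+1})$. Split $\mathbb R$ into at most $J(R',\eta)$ intervals $I$ with $\|v\|_{S(I)}\le\eta$.

Let $[t_0,T]\subset I$, and let $\tilde u$ be Zhao's solution with $\tilde u(t_0)=u(t_0)-v(t_0)$. Then $\|\tilde u\|_{S(\mathbb R)}\le L$. In the Duhamel formulas based at $t_0$, the free parts of $u$ and $\tilde u$ differ by $v$. By Lemma 3,
$$
\|u\|_{S([t_0,T])}\le L+1\quad\Longrightarrow\quad\|u\|_{S([t_0,T])}\le L+C_{L+1}\eta=L+\tfrac12 .
$$
By continuity in $T$, the second bound holds for every $[t_0,T]\subset I$, and hence on $I$. Now sum over the intervals. $\square$

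## 3. The a priori bound

**Proposition 6.** *There is an absolute constant $c>0$ with the following property. Let $u\in L^\infty(\mathbb R;H^2)$ solve (1), and let $v=e^{it\Delta}v_0$ with $v_0\in H^2$. Put $w=u-v$ and $V=|v|+|\nabla v|+|\Delta v|$. Suppose that, for some $R>0$,*
$$
\|w(0)\|_{H^1}^2+\tfrac12\|u(0)\|_4^4+8\big\||v|^3V\big\|_{L^1_{t,x,y}}\le R^2,\qquad R\,\|V\|_{L^2_tL^\infty_{x,y}}\le c. \tag{11}
$$
*Then $\sup_t\|w(t)\|_{H^1}\le2R$.*

*Proof.* By time reversal it suffices to treat $t\ge0$. Write $F=F(u)$, so that $w_t=i(\Delta w-F)$. Define
$$
\mathcal E(t)=\|w\|_2^2+\|\nabla w\|_2^2+\tfrac12\|u\|_4^4,\qquad \mu(t)=\int|u|^3V\,dx\,dy,\qquad b(T)=\mathcal E(0)+2\int_0^T\mu\,dt.
$$
Since $H^2\subset L^6$, the functions $F$, $w_t$ and $v_t$ lie in $L^\infty_tL^2$, and $\mu$ is bounded. This regularity justifies the differentiations below for almost every $t$.

**Step 1: mass and energy.** Since $\bar uF$ is real,
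$$
\frac d{dt}\|w\|_2^2=2\operatorname{Im}\int\bar wF=-2\operatorname{Im}\int\bar vF.
$$
Since $(\overline{F-\Delta w})\,w_t$ is purely imaginary,
$$
\frac d{dt}\Big(\|\nabla w\|_2^2+\tfrac12\|u\|_4^4\Big)=2\operatorname{Re}\int(\overline{F-\Delta w})\,w_t+2\operatorname{Re}\int\bar Fv_t=-2\operatorname{Im}\int\bar F\Delta v .
$$
Thus $|\mathcal E'|\le2\mu$, and
$$
\mathcal E(t)\le b(T)\qquad(0\le t\le T). \tag{12}
$$

**Step 2: the Morawetz estimate.** The indices $j,l\in\{1,2,3\}$ refer to $x$ and are summed when repeated. Define densities on $\mathbb R^3$ by
$$
\rho=\int_{\mathbb T}|w|^2dy,\qquad p_j=\operatorname{Im}\int_{\mathbb T}\bar w\,\partial_jw\,dy,\qquad \sigma_{jl}=\operatorname{Re}\int_{\mathbb T}\partial_j\bar w\,\partial_lw\,dy .
$$
Total $y$-derivatives integrate to zero. So the equation for $w$ gives, in the sense of distributions,
$$
\partial_t\rho=-2\partial_jp_j+2\operatorname{Im}\int_{\mathbb T}\bar wF\,dy,
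$$
$$
\partial_tp_j=\tfrac12\partial_j\Delta\rho-2\partial_l\sigma_{jl}+\operatorname{Re}\int_{\mathbb T}\big(2\bar F\partial_jw-\partial_j(\bar Fw)\big)\,dy .
$$
Substitute $w=u-v$ in the terms containing $F$, and use $2\operatorname{Re}(\bar F\partial_ju)=\frac12\partial_j|u|^4$. We obtain
$$
\partial_t\rho=-2\partial_jp_j+e_0,\qquad \partial_tp_j=\tfrac12\partial_j\Delta\rho-2\partial_l\sigma_{jl}-\partial_j\Pi+e_j, \tag{13}
$$
where
$$
e_0=-2\operatorname{Im}\int_{\mathbb T}\bar vF\,dy,\qquad e_j=-2\operatorname{Re}\int_{\mathbb T}\bar F\partial_jv\,dy,\qquad \Pi=\int_{\mathbb T}\big(\tfrac12|u|^4-\operatorname{Re}(\bar Fv)\big)dy .
$$
The functions $e_0$, $e_j$ and the negative part of $\Pi$ each have $L^1_x$ norm at most $2\mu$. Also, by Cauchy–Schwarz and $H^1\subset L^4$,
$$
\|\rho\|_1+\|\rho\|_2+\|p\|_1\lesssim\mathcal E .
$$

Let $\chi\ge0$ be an even, compactly supported mollifier on $\mathbb R^3$, and put $a=|x|*\chi$. Then $a$ is even and convex, its derivatives of positive order are bounded, and
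$$
|\nabla a|\le1,\qquad \Delta a=2|x|^{-1}*\chi,\qquad -\Delta^2a=8\pi\chi .
$$
Set
$$
M(t)=\iint\partial_ja(x-x')\,p_j(x)\rho(x')\,dx\,dx',
$$
so that $|M|\lesssim\mathcal E^2$. By (13) and integration by parts,
$$
\begin{aligned}
M'={}&4\pi\int\rho\,(\chi*\rho)\,dx\\
&+2\iint\partial_j\partial_la(x-x')\big[\sigma_{jl}(x)\rho(x')-p_j(x)p_l(x')\big]\,dx\,dx'\\
&+\int\Pi\,(\Delta a*\rho)\,dx+\iint\partial_ja(x-x')\big[e_j(x)\rho(x')+p_j(x)e_0(x')\big]\,dx\,dx' .
\end{aligned}
$$

The second line is nonnegative. Indeed, for $\nu\in\mathbb R^3$, Cauchy–Schwarz in $y$ gives $(\nu\cdot p)^2\le\rho\,\sigma_{jl}\nu_j\nu_l$. Therefore
$$
2(\nu\cdot p(x))(\nu\cdot p(x'))\le\big[\sigma_{jl}(x)\rho(x')+\sigma_{jl}(x')\rho(x)\big]\nu_j\nu_l .
$$
Symmetrize the integral in $x,x'$, and apply this inequality to the eigenvectors of the nonnegative matrix $\nabla^2a(x-x')$.

The third line is at least $-C\mathcal E\mu$, with $C$ independent of $\chi$. For its first term, note that $|x|^{-1}\in L^2+L^\infty$, so
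$$
0\le\Delta a*\rho\lesssim\|\rho\|_1+\|\rho\|_2\lesssim\mathcal E.
$$
For its second term, use $|\nabla a|\le1$.

Integrate over $[0,T]$, use (12), and let $\chi$ tend to the Dirac mass. Fatou's lemma gives
$$
\int_0^T\|\rho\|_2^2\,dt\lesssim b(T)^2+b(T)\int_0^T\mu\,dt\lesssim b(T)^2. \tag{14}
$$

**Step 3: the bootstrap.** By (5) with $m=1$,
$$
\|w\|_3^3\le\|\rho\|_2\|w\|_{L^2_xL^\infty_y}\lesssim\|\rho\|_2\,\mathcal E^{1/2}.
$$
Now use $|u|^3\le4|v|^3+4|w|^3$ together with (11), (12) and (14):
$$
b(T)\le R^2+8\int_0^T\|V\|_\infty\|w\|_3^3\,dt\le R^2+\frac{Cc}{R}\,b(T)^{3/2}.
$$
For $c=1/(8C)$, this rules out $b(T)=4R^2$. Since $b$ is continuous and $b(0)\le R^2$, we have $b(T)<4R^2$ for all $T$. The claim follows from (12). $\square$

## 4. The random free wave

Put $z_N=e^{it\Delta}f_N^\omega$.

**Lemma 7.** *Let $f\in H^s$, $\delta>0$ and $m\in\{0,1,2\}$. Suppose that $2\le q<\infty$, $2\le r\le\infty$ and $\gamma:=\frac32-\frac2q-\frac3r\ge0$. Almost surely there is $C_\omega<\infty$ such that*
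$$
\|z_N\|_{L^q(\mathbb R;W^{m,r})}\le C_\omega N^{m-s-K\gamma+\delta}\qquad\text{for all }N.
$$
*For every $2\le r\le\infty$, the same bound holds for $\|z_N(0)\|_{W^{m,r}}$, with $\gamma=\frac32-\frac3r$.*

*Proof.* First let $m=0$ and $r<\infty$. Define $r_0\le r$ by $\frac2q+\frac3{r_0}=\frac32$, so that $\gamma=\frac3{r_0}-\frac3r$. For $(j,k)\in\Lambda_N$ put $h_{jk}=e^{it\Delta_x}\Box_{jk}f_k$. Bernstein's inequality for the cube in (R2), followed by the Strichartz estimate on $\mathbb R^3$, gives
$$
\|h_{jk}\|_{L^q_tL^r_x}\lesssim N^{-K\gamma}\|h_{jk}\|_{L^q_tL^{r_0}_x}\lesssim N^{-K\gamma}\|\Box_{jk}f_k\|_2 .
$$
We have $z_N=\sum_{\Lambda_N}g_{jk}h_{jk}e^{i(ky-k^2t)}$, and the exponentials have modulus one. With $\beta=\max\{q,r\}$, the Minkowski and Khintchine inequalities give
$$
\begin{aligned}
\mathbb E\|z_N\|_{L^q_tL^r_{x,y}}&\le\|z_N\|_{L^q_tL^r_{x,y}L^\beta_\omega}
\lesssim\Big\|\Big(\sum_{\Lambda_N}|h_{jk}|^2\Big)^{1/2}\Big\|_{L^q_tL^r_x}\\
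&\le\Big(\sum_{\Lambda_N}\|h_{jk}\|_{L^q_tL^r_x}^2\Big)^{1/2}\lesssim N^{-s-K\gamma}\|f\|_{H^s}.
\end{aligned}
$$
The last step uses (R2) and $\sum_j\psi_{jk}^2\le1$. Hence the dyadic sum $\sum_NN^{s+K\gamma-\delta}\|z_N\|_{L^q_tL^r}$ has finite expectation, so it is almost surely finite.

At time $0$, argue in the same way with $r_0=2$ and no time integration.

Finally, $z_N$ has frequencies $\lesssim N$. By Bernstein's inequality on $\mathbb R^3\times\mathbb T$, taking $m$ derivatives costs $N^m$, and passing from $L^r$ to $L^\infty$ costs $N^{4/r}$. For the $L^\infty$ bound, use the case already proved with $\delta/2$ in place of $\delta$, and with $r$ so large that $(4+3K)/r<\delta/2$. $\square$

## 5. Proof of Theorem 1

Replacing $s$ by $\min\{s,1\}$ changes neither $f^\omega$ nor condition (2). So assume $s\le1$, and define
$$
2\delta=s+\frac K4-\frac32>0,\qquad \frac1{q_1}=\frac14+\frac1{12K},\qquad \frac1{q_2}=\frac14-\frac1{4K}.
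$$
Note that $\frac3{q_1}+\frac1{q_2}=1$. By Lemma 7, almost surely and for all $N$,
$$
\|z_N(0)\|_{H^1}\lesssim_\omega N^{1-s+\delta},\qquad \|z_N\|_{L^2_tW^{2,\infty}}\lesssim_\omega N^{2-s-K/2+\delta}=N^{s-1-3\delta}, \tag{15}
$$
and
$$
\|z_N(0)\|_4+\|z_N\|_{L^4_tW^{1,4}}+\|z_N\|_{L^8_tW^{1,4}}+\|z_N\|_{L^{q_1}_tL^4}+\|z_N\|_{L^{q_2}_tW^{2,4}}\lesssim_\omega N^{-\delta}. \tag{16}
$$
To check (16), note that the values of $K\gamma-m$ for these five norms are
$$
\tfrac{3K}4,\qquad\tfrac K4-1,\qquad\tfrac K2-1,\qquad\tfrac K4-\tfrac16,\qquad\tfrac K4-\tfrac32 .
$$
Each is at least $\frac K4-\frac32=2\delta-s$.

Fix $\omega$ for which (15) and (16) hold and $\sum_N f^\omega_N$ converges in $H^s$. By (7) and (16),
$$
\sum_N\|z_N\|_{S(\mathbb R)}<\infty. \tag{17}
$$
In particular, $\sum_Nz_N$ converges to $e^{it\Delta}f^\omega$ in $S(\mathbb R)$.

**Uniform bounds.** Let $u_n$ be Zhao's solution with data $\sum_{N\le n}f^\omega_N\in H^2$. By Lemma 4, $u_n\in S(\mathbb R)\cap L^\infty_tH^2$. For a dyadic number $N_0$ and $n>N_0$, set
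$$
v_n=\sum_{N_0<N\le n}z_N,\qquad V_n=|v_n|+|\nabla v_n|+|\Delta v_n|.
$$
Then $u_n(0)-v_n(0)=\sum_{N\le N_0}z_N(0)$. Summing (15) and (16) gives, with constants independent of $n$ and $N_0$,
$$
\|u_n(0)-v_n(0)\|_{H^1}\lesssim_\omega N_0^{1-s+\delta},\qquad \|V_n\|_{L^2_tL^\infty}\lesssim_\omega N_0^{s-1-3\delta},
$$
$$
\|u_n(0)\|_4\lesssim_\omega1,\qquad \big\||v_n|^3V_n\big\|_{L^1_{t,x,y}}\le\|v_n\|_{L^{q_1}_tL^4}^3\|V_n\|_{L^{q_2}_tL^4}\lesssim_\omega1 .
$$
So the first condition in (11) holds with $R=C_\omega N_0^{1-s+\delta}$, and
$$
R\,\|V_n\|_{L^2_tL^\infty}\lesssim_\omega N_0^{-2\delta}.
$$
Fix $N_0$ so large that the second condition in (11) also holds.

Proposition 6 gives $\sup_t\|u_n-v_n\|_{H^1}\le2R$ for all $n>N_0$. By (17), the $v_n$ are bounded in $S(\mathbb R)$. Lemma 5 therefore gives
$$
\sup_{n>N_0}\|u_n\|_{S(\mathbb R)}<\infty .
$$

**Passing to the limit.** We have $u_n=\sum_{N\le n}z_N+\mathcal I_0F(u_n)$. By Lemma 3 and (17), the sequence $(u_n)$ is Cauchy in $S(\mathbb R)$. Call its limit $u$.

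By (10), $F(u_n)\to F(u)$ in $\mathcal N(\mathbb R)$. By (9), the continuous $H^1$-valued functions $\mathcal I_0F(u_n)$ converge to $\mathcal I_0F(u)$, uniformly in time. Hence
$$
u=e^{it\Delta}f^\omega+\mathcal I_0F(u),\qquad \mathcal I_0F(u)\in C(\mathbb R;H^1).
$$
This is the required global solution. It is unique in $S(\mathbb R)$ by Lemma 3.

**Scattering.** By (9),
$$
\Big\|\int_{t_1}^{t_2}e^{-i\tau\Delta}F(u)\,d\tau\Big\|_{H^1}\lesssim\|F(u)\|_{\mathcal N([t_1,t_2])}.
$$
Since $F(u)\in\mathcal N(\mathbb R)$, the right side tends to zero as $t_1,t_2\to+\infty$ or $t_1,t_2\to-\infty$. So the limits
$$
\phi^\pm=-i\int_0^{\pm\infty}e^{-i\tau\Delta}F(u)\,d\tau
$$
exist in $H^1$, and $\|u(t)-e^{it\Delta}f^\omega-e^{it\Delta}\phi^\pm\|_{H^1}\to0$ as $t\to\pm\infty$. $\blacksquare$

## References

[BOP] Á. Bényi, T. Oh, O. Pocovnicu, *On the probabilistic Cauchy theory of the cubic nonlinear Schrödinger equation on $\mathbb R^d$, $d\ge3$*, Trans. Amer. Math. Soc. Ser. B 2 (2015), 1–50.

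[B] J. Bourgain, *Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity*, Int. Math. Res. Not. (1998), 253–283.

[BT] N. Burq, N. Tzvetkov, *Random data Cauchy theory for supercritical wave equations I: local theory*, Invent. Math. 173 (2008), 449–475.

[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$*, Comm. Pure Appl. Math. 57 (2004), 987–1014.

[CO] J. Colliander, T. Oh, *Almost sure well-posedness of the cubic nonlinear Schrödinger equation below $L^2(\mathbb T)$*, Duke Math. J. 161 (2012), 367–414.

[KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.

[KMV] R. Killip, J. Murphy, M. Visan, *Almost sure scattering for the energy-critical NLS with radial data below $H^1(\mathbb R^4)$*, Comm. Partial Differential Equations 44 (2019), 51–71.

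[L1] Y. Luo, *Almost sure scattering for the defocusing cubic nonlinear Schrödinger equation on $\mathbb R^3\times\mathbb T$*, arXiv:2304.12914.

[L2] Y. Luo, *Critical scattering for the nonlinear Schrödinger equation on waveguide manifolds*, arXiv:2506.00442.

[SSW] J. Shen, A. Soffer, Y. Wu, *Almost sure scattering for the nonradial energy-critical NLS with arbitrary regularity in 3D and 4D cases*, arXiv:2111.11935.

[TVZ] T. Tao, M. Visan, X. Zhang, *The nonlinear Schrödinger equation with combined power-type nonlinearities*, Comm. Partial Differential Equations 32 (2007), 1281–1343.

[TV] N. Tzvetkov, N. Visciglia, *Well-posedness and scattering for nonlinear Schrödinger equations on $\mathbb R^d\times\mathbb T$ in the energy space*, Rev. Mat. Iberoam. 32 (2016), 1163–1188.

[Z] Z. Zhao, *On scattering for the defocusing nonlinear Schrödinger equation on waveguide $\mathbb R^m\times\mathbb T$ (when $m=2,3$)*, J. Differential Equations 275 (2021), 598–637.
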